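\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Riemannian scalar curvature of uniruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex manifold of class $\mathcal C$ is uniruled if and only if it carries a balanced metric of positive total Riemannian scalar curvature. The $L^2$ norm of the torsion can be made arbitrarily small relative to this total curvature, although it is known that it cannot always be made zero. We also prove that standard flips and flops preserve the existence of Hermitian metrics of pointwise positive Riemannian scalar curvature. This produces such metrics on the uniruled manifolds of Sha and Wang, where every K\"ahler metric has negative total scalar curvature.
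\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A compact complex manifold is uniruled if it is covered by rational curves. Yau \cite{yau74} proved that a compact K\"ahler surface is uniruled precisely when one of its K\"ahler metrics has positive total scalar curvature, and Brown \cite{brown} showed that the scalar curvature can then be made positive at every point. In any dimension, a K\"ahler metric of positive total scalar curvature forces uniruledness, by the work of Boucksom, Demailly, P\u aun and Peternell \cite{bdpp}, Heier and Wong \cite{hw}, and Ou \cite{ou}. The converse, conjectured by Yang \cite[Conjecture 4.7]{yang}, is false: for every $n\geq3$, Sha and Wang \cite{sw1} found a uniruled projective $n$-fold all of whose K\"ahler metrics have negative total scalar curvature.

Chiose, R\u asdeaconu and \c Suvaina \cite{crs} had proposed to work instead with balanced metrics, those satisfying $d\omega^{n-1}=0$. They characterized uniruled Moishezon manifolds, and uniruled threefolds of class $\mathcal C$, by the existence of a balanced metric of positive total \emph{Chern} scalar curvature. Here class $\mathcal C$ means bimeromorphic to a compact K\"ahler manifold. The theorems of Ou \cite{ou} and Tosatti \cite{tos26} now extend their result to class $\mathcal C$ in all dimensions.

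Their statement changes the curvature as well as the class of metrics. The Riemannian scalar curvature $s$, the Chern scalar curvature $s_C$ and the Chern torsion $T$ of a balanced metric satisfy
$$
s=2s_C-\tfrac12|T|^2 .
$$
The integral of $s_C$ is an intersection number. The duality arguments that make it positive give no bound on $T$, and hence no lower bound on the integral of $s$. The purpose of this article is to prove Yau's theorem in all dimensions for the Riemannian scalar curvature, with a metric as close to K\"ahler as one wishes.

\begin{main}\label{A}
For a compact complex manifold $X$ of class $\mathcal C$ and dimension $n\geq2$, the following are equivalent:
\begin{itemize}
\item[i)] $K_X$ is not pseudoeffective;
\item[ii)] $X$ is uniruled;
\item[iii)] $X$ carries a balanced metric with $\int_X s\,dV>0$;
\item[iv)] for every $\eps>0$, $X$ carries a balanced metric with
$$
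\int_X|T|^2\,dV<\eps\int_X s\,dV .
$$
\end{itemize}
\end{main}

The new implication is ii) $\Rightarrow$ iv). It is optimal, since by \cite{sw1} one cannot ask for $T=0$. Some condition on the metric is needed in iii): every conformal class contains metrics of positive total scalar curvature.

The construction uses neither the minimal model program nor duality of cones. It has two steps.
\begin{itemize}
\item[1)] If a rational curve has ample normal bundle $N$, then $N$ is an open subset of a weighted projective space. We truncate a K\"ahler metric of this space and implant it in a thin tube around the curve. Gaussian averages of nearby curves absorb the errors.
\item[2)] We pass from a rationally connected fiber to the total space by concentrating the metric near that fiber.
\end{itemize}
The first step applies outside class $\mathcal C$. A map $u:\PP^1\to X$ is called very free if $u^*T_X$ is ample.

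\begin{main}\label{B}
Every compact balanced manifold of dimension $n\geq3$ with a very free rational curve satisfies condition {\rm iv)}. In particular, so does every compact threefold bimeromorphic to a twistor space.
\end{main}

For the latter manifolds, \cite{crs} gives positive total Chern scalar curvature. The implication iv) $\Rightarrow$ ii) fails outside class $\mathcal C$; see Remark \ref{nonC}.

\medskip

We then turn to pointwise positivity. Let $a,b\geq1$. Suppose that $X$ contains a copy of $\PP^a$ with a neighborhood isomorphic to one of the zero section of $\OO_{\PP^a}(-1)^{\oplus(b+1)}$. The \emph{standard flip} replaces it by the zero section of $\OO_{\PP^b}(-1)^{\oplus(a+1)}$. We impose no inequality between $a$ and $b$, so that flops and inverse flips are included.

\begin{main}\label{C}
Let $X$ and $X'$ be compact complex manifolds related by a standard flip. If one of them has a Hermitian metric of positive Riemannian scalar curvature, then so does the other.
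\end{main}

\begin{main}\label{D}
Let $f:W\to B$ be a surjective holomorphic map of compact K\"ahler manifolds, with $\dim B<\dim W$ and $-K_W$ relatively ample. Let $X$ be obtained from $W$ by blow-ups with smooth centers, followed by standard flips. Then $X$ has a Hermitian metric of positive Riemannian scalar curvature. The examples of Sha and Wang admit such metrics in every dimension $n\geq3$.
\end{main}

Sha and Wang obtained Riemannian metrics of positive scalar curvature on their examples by a topological argument, with no relation to the complex structure. The proof of Theorem \ref{D} shows that their threefold is connected by flops to a K\"ahler manifold of positive scalar curvature. Thus Theorem \ref{C} is false for K\"ahler metrics.

The pointwise results are partial. The metrics in Theorems \ref{C} and \ref{D} are not claimed to be balanced, and we do not prove that every uniruled manifold of class $\mathcal C$ has a Hermitian metric with $s>0$.

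\section{Scalar curvatures and torsion}

All manifolds are connected. For a Hermitian metric $\omega=i\sum g_{j\bar k}dz^j\wedge d\bar z^k$ we put
$$
dV=\frac{\omega^n}{n!},\qquad \Omega=\frac{\omega^{n-1}}{(n-1)!},\qquad
T^l_{jk}=g^{l\bar p}(\partial_jg_{k\bar p}-\partial_kg_{j\bar p}).
$$
In coordinates, we identify a real $(n-1,n-1)$-form $\Omega$ with the Hermitian matrix defined by
$$
\Omega\wedge i\,dz^j\wedge d\bar z^k=\Omega^{j\bar k}dV_z,\qquad dV_z=\prod_j i\,dz^j\wedge d\bar z^j .
$$
For a metric, $\Omega^{j\bar k}=\det(g)g^{j\bar k}$. Every positive definite $\Omega$ therefore comes from a unique metric \cite{mich}, and we call $\Omega$ itself a balanced metric if it is closed. In that case set
$$
\cS(\Omega)=\int s_C\,dV=2\pi\int c_1(X)\wedge\Omega,\qquad
\cT(\Omega)=\int|T|^2dV .
$$
Gauduchon's formula $s=2s_C-\frac12|T|^2$ for balanced metrics \cite{gaud} (see also \cite{ly}) gives
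\begin{equation}\label{total}
\int_X s\,dV=2\,\cS(\Omega)-\tfrac12\,\cT(\Omega).
\end{equation}
The density $|T|^2dV$ depends smoothly on the $1$-jet of $\Omega$, and it is homogeneous of degree one in $\Omega$.

\begin{defn}
A compact manifold has \emph{property} (P) if for every $\eps>0$ it has a balanced metric with $\cS>0$ and $\cT\leq\eps\cS$. On a curve we take $\Omega=1$, so that (P) holds for $\PP^1$.
\end{defn}

By \eqref{total}, property (P) is equivalent to condition iv) of Theorem \ref{A}.

We will add forms of very different shapes and sizes. The next notion controls the torsion of such sums. A semipositive form $\Omega$ is \emph{$\Lambda$-regular} at a point of a chart if
$$
-\Lambda\Omega\leq\frac{\partial\Omega}{\partial x}\leq\Lambda\Omega
$$
there, as Hermitian matrices, whenever $x$ is the real or imaginary part of a coordinate. A positive definite form is regular on compact subsets of a chart.

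\begin{lemma}\label{regular}
Fix a chart.
\begin{itemize}
\item[i)] A sum of $\Lambda$-regular forms is $\Lambda$-regular.
\item[ii)] If $D$ is a diagonal linear map with entries $0<d_j\leq1$, then
$$
(D^*\Omega)^{j\bar k}=\frac{(d_1\cdots d_n)^2}{d_jd_k}\,\Omega^{j\bar k}\circ D,
$$
and $D^*$ preserves $\Lambda$-regularity.
\item[iii)] If $\Omega$ is positive definite and $\Lambda$-regular, then
$$
|T|^2dV\leq c_n\Lambda^2\sum_j\Omega^{j\bar j}\,dV_z .
$$
If $\Omega$ does not depend on $z^j$, the $j$-th term may be omitted.
\end{itemize}
\end{lemma}

\begin{proof}
The first two statements are immediate. Since $g^{-1}=(\det\Omega)^{-1/(n-1)}\Omega$, regularity bounds $|\partial_jg|_g$ by a dimensional multiple of $\Lambda$. Finally,
$$
|T|^2\leq4g^{j\bar k}\langle\partial_jg,\partial_kg\rangle_g\leq4n\sum_jg^{j\bar j}|\partial_jg|_g^2 .\qedhere
$$
\end{proof}

Throughout, $C$ and $c$ denote positive constants, and $\langle w\rangle=1+|w|$. We fix a smooth function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

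\section{Balanced metrics on ample bundles over the line}

In this section $m=n-1\geq2$, and $N$ is the total space of
$$
\OO(a_1)\oplus\dots\oplus\OO(a_m)\longrightarrow\PP^1,\qquad a_i\geq1 .
$$
Let $\Gamma$ be the zero section and $H$ the space of holomorphic sections. A \emph{bundle chart} $(z,w)$ is the standard trivialization over a compact disc in one of the two affine charts of $\PP^1$. For a closed $(m,m)$-form $\Omega$ that decays rapidly, we write $\lambda(\Omega)$ for its integral over a fiber.

\subsection{Averages of sections}

For a real function $\phi$ on $H$, either smooth with compact support or Gaussian, define
$$
\Theta_\phi=\int_H[\Gamma_\sigma]\,\phi(\sigma)\,d\sigma ,
$$
where $\Gamma_\sigma$ is the graph of $\sigma$. This current is closed and $\lambda(\Theta_\phi)=\int\phi$. It is a smooth form because evaluation of sections is a submersion.

If $\phi$ is the probability density proportional to $e^{-\|\sigma\|^2}$ for a Hermitian norm on $H$, we call $\Theta_\phi$ a \emph{Gaussian form}. It is a Thom form in the spirit of Mathai and Quillen \cite{mq}. In a bundle chart its matrix is
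$$
p_z(w)\;\mathbb E\big[\xi\xi^*\,\big|\,\sigma(z)=w\big],\qquad \xi=(1,\sigma'(z)),
$$
where $p_z$ is the density of $\sigma(z)$. This density is proportional to $e^{-\|w\|^2}$, where $\|w\|$ is the quotient norm on the fiber over $z$.

Since $a_i\geq1$, the pair $(\sigma(z),\sigma'(z))$ is a nondegenerate Gaussian vector. The conditional mean of $\sigma'(z)$ is thus linear in $w$, and its conditional covariance is positive definite and independent of $w$. Hence a Gaussian form $\Theta$ satisfies
\begin{equation}\label{gauss}
\Theta\geq c\langle w\rangle^{-2}e^{-\|w\|^2}\,\mathrm{Id},\qquad
|\Theta|+|\nabla\Theta|\leq C\langle w\rangle^4e^{-\|w\|^2},
\end{equation}
where $\nabla$ denotes coordinate derivatives. Any form satisfying \eqref{gauss} is $C\langle w\rangle^6$-regular and has finite $\cT$.

\begin{lemma}\label{exact}
Let $\Xi$ be a closed real $(m,m)$-form on $N$, with compact support and invariant under $w\mapsto e^{i\theta}w$. Then $\Xi=\Theta_\phi+\ddb\Phi$ for some real $\phi$ and $\Phi$, both smooth with compact support.
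\end{lemma}

\begin{proof}
Choose $\phi$ rotation invariant with $\int\phi=\lambda(\Xi)$, and put $\Xi'=\Xi-\Theta_\phi$. Let $G(t)=\max(0,-\log|t|)$ on $\CC$. Then $\frac i\pi\partial\bar\partial G$ is the Haar measure of the unit circle minus the Dirac mass at $0$. Push $G\,\Xi'$ forward by the map $N\times\CC\to N$, $(v,t)\mapsto tv$. We obtain a compactly supported current whose image under $\frac i\pi\partial\bar\partial$ is
$$
\Xi'-\lambda(\Xi')[\Gamma]=\Xi'.
$$
Bott--Chern cohomology is computed by two quasi-isomorphic complexes of fine sheaves, one of smooth forms and one of currents \cite{schw}. The same is then true with compact supports, so the current can be replaced by a smooth form.
\end{proof}

\subsection{A model with small torsion}

Call a balanced metric on $N$ \emph{admissible} if it can be written as
\begin{equation}\label{adm}
\Omega=\Theta_\phi+\ddb\Phi+\sum_jc_j\Theta_j ,
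\end{equation}
where $\phi$ and $\Phi$ have compact support, the sum is finite, $c_j>0$, and each $\Theta_j$ is Gaussian.

\begin{prop}\label{model}
For every $\eps>0$ there is an admissible metric on $N$ with $\cT(\Omega)\leq\eps\lambda(\Omega)$.
\end{prop}

\begin{proof}
\emph{Step 1: a K\"ahler metric on $N$.} Write
$$
N=\{(x,u)\in\CC^2\times\CC^m:\ x\neq0\}/\CC^*,
$$
where $\CC^*$ acts with weights $(1,1,a_1,\dots,a_m)$. Define a smooth function $\psi$ on $\CC^{m+2}\setminus0$ by
$$
|x|^2e^{-\psi}+\sum_i|u_i|^2e^{-a_i\psi}=1 .
$$
The action of $t\in\CC^*$ adds $\log|t|^2$ to $\psi$, so $\ddb\psi$ annihilates the orbit directions. Differentiating the equation twice shows that $\ddb\psi$ is positive on $\ker\partial\psi$. It therefore descends to a K\"ahler form $\omega_0$ on $N$.

On $N\setminus\Gamma$ put
$$
\omega_\infty=\ddb\psi(0,u),\qquad h=\psi(x,u)-\psi(0,u),\qquad r=e^{\psi(0,u)/2}/|x| .
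$$
Then $\omega_0=\omega_\infty+\ddb h$. Since $\omega_\infty$ has rank $m-1$, we have $\omega_\infty^m=0$. The function $r$, extended by zero on $\Gamma$, is a continuous exhaustion of $N$.

For $t>0$ consider the bundle automorphism
$$
D_t[x,u]=[x,t^{a_1}u_1,\dots,t^{a_m}u_m]=[x/t,u].
$$
It preserves $\omega_\infty$ and satisfies $r\circ D_t=tr$. On the compact shell $\Sigma=\{1\leq r\leq2\}$ we have $D_t^*h=O(t^{-2})$, with all derivatives, for $t\geq1$.

Cover $\Sigma$ by finitely many charts coming from the slices $\{u_j=1\}$. In these charts $D_t$ is the contraction $(x,u)\mapsto(x/t,u)$. Moreover $\omega_0$ extends to a K\"ahler form on the whole slice, including $x=0$. By Lemma \ref{regular} ii),
\begin{equation}\label{shell1}
D_t^*\omega_0^m\ \text{ is $C$-regular and of size $O(t^{-2})$ on $\Sigma$, for all $t\geq1$.}
\end{equation}

\emph{Step 2: truncation.} Let $\Theta$ be the Gaussian form of a norm on $H$ for which the summands $H^0(\OO(a_i))$ are orthogonal. Then $\|D_tw\|\geq t\|w\|$ for $t\geq1$, and every $D_t^*\Theta$ is Gaussian. For $R=2^J$ set
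$$
\Xi=\frac1{m!}\Big(\omega_\infty+\ddb\big(\zeta(r/R)h\big)\Big)^m,\qquad
\Upsilon=\sum_{j=0}^J2^{-j}D_{2^{-j}}^*\Theta,
$$
and
$$
\Omega_J=\Xi+R^{-1/2}\Upsilon .
$$
The form $\Xi$ equals $\omega_0^m/m!$ for $r\leq R$ and vanishes for $r\geq2R$. By Lemma \ref{exact}, $\Omega_J$ has the shape \eqref{adm}. We claim that it is positive definite for large $J$ and that $\cT(\Omega_J)\to0$. The constants below do not depend on $J$.

\emph{Step 3: the dyadic shells.} For $t=2^k$ with $0\leq k\leq J$,
$$
t\,D_t^*\Upsilon=\sum_{l=k-J}^k2^lD_{2^l}^*\Theta .
$$
The corresponding series over all $l\in\mathbb Z$ converges absolutely in $C^1(\Sigma)$. Indeed, $D_{2^l}^*\Theta$ is bounded for $l\leq0$, and by \eqref{gauss} it decays faster than any power of $2^l$ as $l\to+\infty$. The finite sum always contains the term $l=0$, and all its terms are positive. Hence $tD_t^*\Upsilon$ is uniformly positive definite and bounded in $C^1(\Sigma)$. In particular it is $C$-regular in the slice charts.

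For $k<J$, \eqref{shell1} and Lemma \ref{regular} now give
\begin{equation}\label{shell2}
\int_{D_t(\Sigma)}|T|^2dV\leq C\big(t^{-2}+R^{-1/2}t^{-1}\big).
\end{equation}
For $k=J$, the identity $\omega_\infty^m=0$ gives $D_R^*\Xi=O(R^{-2})$ in $C^1(\Sigma)$. This is negligible against $R^{-1/2}D_R^*\Upsilon$, which has size $R^{-3/2}$. So $\Omega_J$ is positive on this shell for large $J$, and \eqref{shell2} holds there too. Positivity elsewhere is clear.

\emph{Step 4: the two ends.} On $\{r\geq2\}$ we have
$$
D_R^*\Omega_J=R^{-3/2}\sum_{l=0}^J2^lD_{2^l}^*\Theta .
$$
On this set $\|w\|\geq c$, and the $l$-th term is bounded, with its first derivatives, by $C2^{Cl}\langle w\rangle^4e^{-4^l\|w\|^2}$. The sum therefore satisfies \eqref{gauss} uniformly in $J$. So $\{r\geq2R\}$ contributes $O(R^{-3/2})$ to $\cT(\Omega_J)$.

On a fixed set $\{r\leq2^{k_0}\}$, the forms $\Omega_J$ converge in $C^1$ to $\omega_0^m/m!$, which has no torsion. Summing \eqref{shell2} over $k\geq k_0$, we get
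$$
\limsup_{J\to\infty}\cT(\Omega_J)\leq C4^{-k_0}\qquad\text{for every }k_0.
$$
Thus $\cT(\Omega_J)\to0$. On the other hand $\Omega_J\geq\omega_0^m/m!$ on $\{r\leq1\}$, so $\lambda(\Omega_J)$ is bounded below by a positive constant.
\end{proof}

\section{Uniruled manifolds and balanced metrics}

\subsection{Very free curves}

\begin{prop}\label{implant}
Let $X$ be a compact balanced manifold of dimension $n\geq3$, and let $\Gamma\subset X$ be a smooth rational curve with ample normal bundle $N$. For every admissible metric $\Omega$ on $N$ there are balanced metrics $\Omega_\delta$ on $X$ such that, as $\delta\to0$,
$$
\cT(\Omega_\delta)\to\cT(\Omega),\qquad
\cS(\Omega_\delta)\to2\pi\lambda(\Omega)\,c_1(X)\cdot\Gamma .
$$
\end{prop}

\begin{proof}
\emph{Step 1: definition of $\Omega_\delta$.} We have $H^1(\Gamma,N)=0$. By Kodaira's theorem \cite{kod}, $\Gamma$ moves in a holomorphic family $\Gamma^s$, parametrized by a small ball in $H=H^0(\Gamma,N)$, whose characteristic map at $0$ is the identity.

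Cover $\Gamma$ by finitely many charts $(z,w)$ of $X$ in which $\Gamma=\{w=0\}$ and which induce bundle charts on $N$. In such a chart $\Gamma^s$ is a graph
$$
w=W(z,s)=s(z)+O(|s|^2).
$$
The \emph{scaled chart} is obtained by using $w/\delta$ as a coordinate, which we again call $w$. As $\delta\to0$, the transition maps of the scaled charts converge smoothly on compact sets to those of $N$. In a scaled chart, $\Gamma^{\delta\sigma}$ is the graph of
$$
W_\delta(z,\sigma)=\delta^{-1}W(z,\delta\sigma)=\sigma(z)+O(\delta|\sigma|^2).
$$

Let $\kappa\geq0$ be a cutoff function on $H$, equal to $1$ near $0$ and supported in a ball so small that evaluation is a submersion on the family. For each weight $\phi$ occurring in \eqref{adm}, including the Gaussian ones, put
$$
\Theta_{\phi,\delta}=\int_H[\Gamma^{\delta\sigma}]\,\kappa(\delta\sigma)\phi(\sigma)\,d\sigma .
$$
This is a smooth closed form on $X$, and it is semipositive if $\phi\geq0$.

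Next, split $\Phi$ into pieces supported in single bundle charts. Define $\Phi_\delta$ on $X$ by using the same coordinate expressions in the scaled charts. Fix a balanced metric $\Omega_X$ on $X$, and set
$$
\Omega_\delta=\Theta_{\phi,\delta}+\ddb\Phi_\delta+\sum_jc_j\Theta_{j,\delta}+\delta\,\Omega_X .
$$
This form is closed. All the curves $\Gamma^s$ are homologous to $\Gamma$, which gives the limit of $\cS$.

The first two terms are supported in a fixed compact set of each scaled chart, and they converge smoothly to $\Theta_\phi+\ddb\Phi$. By Lemma \ref{regular} ii), the last term is $C$-regular and $O(\delta)$ in the scaled charts.

\emph{Step 2: the Gaussian terms.} Let $\Theta$ be one of the $\Theta_j$, and let $\Theta_\delta$ be the corresponding form on $X$. We claim that in a scaled chart, for $|w|\leq C|\log\delta|$,
\begin{equation}\label{laplace}
|\Theta_\delta-\Theta|+|\nabla(\Theta_\delta-\Theta)|\leq C\delta^{1/2}e^{-\|w\|^2}.
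\end{equation}
Write $\sigma=\sigma_1+\sigma_2$, where $\sigma_2(z)=0$ and $\sigma_1$ is orthogonal to all sections vanishing at $z$. By the implicit function theorem, the equation $W_\delta(z,\sigma)=w$ determines $\sigma_1$ as a function of $(z,w,\sigma_2)$. This function differs from its value at $\delta=0$ by $O(\delta(\langle w\rangle+|\sigma_2|)^2)$, and so do its derivatives.

The matrix of $\Theta_\delta$ is an integral over $\sigma_2$. Its integrand is the product of the weight, a Jacobian, and $\xi\xi^*$ with $\xi=(1,\partial_zW_\delta)$. For $|\sigma_2|\leq|\log\delta|^2$, the exponent $\|\sigma\|^2$, the Jacobian and $\xi$ differ from their values at $\delta=0$ by $O(\delta|\log\delta|^C)$, together with their derivatives. At $\delta=0$ the exponent is $\|w\|^2+\|\sigma_2\|^2$. So this range contributes $O(\delta^{1/2}e^{-\|w\|^2})$ to the difference. The remaining range contributes $O(\delta^{-C}e^{-c|\log\delta|^4})$, which is smaller because $\|w\|^2=O(|\log\delta|^2)$. This proves \eqref{laplace}.

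Let $U_\delta$ be the tube of radius $\delta|\log\delta|$ around $\Gamma$, for a fixed metric on $X$. Only curves with $|\sigma|\geq c|\log\delta|$ leave $U_\delta$. Therefore
\begin{equation}\label{outside}
\|\Theta_\delta\|_{C^1(X\setminus U_\delta)}=O(\delta^k)\qquad\text{for every }k .
\end{equation}

\emph{Step 3: convergence.} By the previous steps, $\Omega_\delta\to\Omega$ in $C^1$ on compact sets of the scaled charts. Outside a fixed such set, $\Omega_\delta$ is the sum of $\delta\Omega_X$ and semipositive forms. Hence it is a balanced metric for small $\delta$.

Fix $L$ so large that the first two terms of $\Omega_\delta$ vanish for $|w|\geq L$. On $\{|w|\leq L\}$ the torsion densities converge uniformly. On the rest of $U_\delta$, each $\Theta_{j,\delta}$ satisfies \eqref{gauss}, by \eqref{laplace}. So $\Omega_\delta$ is $C\langle w\rangle^6$-regular there, and by Lemma \ref{regular} this region contributes at most
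$$
C\int_{L\leq|w|\leq C|\log\delta|}\langle w\rangle^{16}\big(e^{-c|w|^2}+\delta\big)\,dV_w .
$$
Finally, \eqref{outside} and homogeneity show that $X\setminus U_\delta$ contributes $O(\delta)$. Letting $\delta\to0$ and then $L\to\infty$, we obtain $\cT(\Omega_\delta)\to\cT(\Omega)$.
\end{proof}

\begin{rmk}\label{vf}
A compact manifold $X$ bimeromorphic to a manifold $Z$ with a very free curve has one as well. Indeed, a general deformation of the curve avoids the indeterminacy locus of $Z\dashrightarrow X$, which has codimension at least two. Along this deformation the differential is generically an isomorphism. A bundle on $\PP^1$ containing an ample subsheaf of full rank is ample.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{B}]
Let $u:\PP^1\to X$ be very free. Since $H^1(u^*T_X(-2))=0$, the deformation space of $u$ is smooth. For the same reason, evaluation at two distinct points, and evaluation of the $1$-jet at one point, are submersions. As $n\geq3$, a dimension count shows that a general deformation is an embedding; compare \cite[II.3.14]{kollar}.

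The image $\Gamma$ has ample normal bundle, and $c_1(X)\cdot\Gamma>0$. Propositions \ref{model} and \ref{implant} give property (P).

A twistor space is balanced \cite{mich}, and its twistor lines have normal bundle $\OO(1)^{\oplus2}$ \cite{ahs}, so they are very free. A manifold bimeromorphic to it is balanced by \cite{ab}, and has a very free curve by Remark \ref{vf}.
\end{proof}

\subsection{Fibrations}

\begin{prop}\label{fibration}
Let $X$ be a compact balanced manifold, and let $p:U\to\mathbb B$ be a proper holomorphic submersion from an open subset of $X$ onto a ball in $\CC^q$, $1\leq q<n$. Suppose that the fibers $F_y$ satisfy the $\partial\bar\partial$-lemma. If $F=F_0$ has property {\rm(P)}, then so does $X$.
\end{prop}

\begin{proof}
Let $r=n-q$. Let $\omega_F$ be a balanced metric on $F$, with volume form $dV_F$, and put $\Psi_0=\omega_F^{r-1}/(r-1)!$.

\emph{Step 1: extension to nearby fibers.} The form $\Psi_0$ extends to a smooth family $\Psi_y$ of balanced metrics on the nearby fibers; see \cite{wu,au}. We recall the reason. The Bott--Chern numbers are upper semicontinuous, and by the $\partial\bar\partial$-lemma they add up to the Betti numbers, so they are constant. Bott--Chern harmonic forms then vary smoothly with $y$ \cite{ks}. Write $\Psi_0$ as a harmonic form plus a $\ddb$-exact one, and extend both terms.

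After shrinking $\mathbb B$, choose a real $(r-1,r-1)$-form $\Psi$ on $U$ restricting to the $\Psi_y$. With a cutoff $\kappa\geq0$ on $\mathbb B$ equal to $1$ near $0$, define
$$
\Theta_\delta=\kappa(y)\,\delta^{-2q}e^{-|y|^2/\delta^2}\,dV_y\wedge\Psi .
$$
This is a closed semipositive form on $X$. In charts $(x,y)$ with $y=p$, only its vertical block, the one indexed by $x$, is nonzero.

\emph{Step 2: correction of the horizontal block.} Fix a balanced metric $\Omega_X$. Its horizontal block along $F$ is a positive Hermitian matrix $Q=(Q^{\alpha\bar\beta})$ of top-degree forms on $F$. Let $M$ be the constant positive matrix $\int_FQ\big/\int_FdV_F$. Since $\omega_F$ is balanced, we can solve the Poisson equations
$$
\ddb u^{\alpha\bar\beta}\wedge\Psi_0=M^{\alpha\bar\beta}dV_F-Q^{\alpha\bar\beta}
$$
with a Hermitian matrix of functions $u^{\alpha\bar\beta}$, which we extend to $U$.

Let $e_{\alpha\bar\beta}$ be the constant $(q-1,q-1)$-forms on $\CC^q$ dual to the forms $i\,dy^\alpha\wedge d\bar y^\beta$ with respect to $dV_y$. Put $\Phi=\sum u^{\alpha\bar\beta}\Psi\wedge e_{\alpha\bar\beta}$. For $L\geq1$, let $\eta(y)=\zeta(|y|/L)$ and
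$$
\Omega_\delta=\Theta_\delta+\delta\Big(\Omega_X+\ddb\big(\eta(y/\delta)\Phi\big)\Big).
$$
Since $c_1(X)|_{F_y}=c_1(F_y)$, we have $\cS(\Omega_\delta)\to(2\pi)^q\cS(\Psi_0)$.

\emph{Step 3: the torsion.} Use $y/\delta$ as a coordinate, again called $y$, and put $\nu=\delta^{2q-1}$. The horizontal block of a $\ddb$-exact form involves only derivatives along the fibers. Hence, on $\{|y|\leq2L\}$,
$$
\Omega_\delta=
\begin{pmatrix}
e^{-|y|^2}\Psi_0+O(\delta)&O(\nu)\\
O(\nu)&\nu\,(Q_\eta+O(\delta))
\end{pmatrix},
\qquad Q_\eta=\eta M\,dV_F+(1-\eta)Q .
$$
The errors are in $C^1$, with constants depending on $L$. In particular $\Omega_\delta$ is positive definite there for small $\delta$. Elsewhere it equals $\Theta_\delta+\delta\Omega_X$. So it is a balanced metric.

Now substitute $y=\nu^{1/2}\tilde y$. The matrix becomes $\nu^q$ times
\begin{equation}\label{frozen}
\operatorname{diag}\big(e^{-|y|^2}\Psi_0,\ Q_\eta\big)+O(\delta^{1/2}),
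\end{equation}
and the $\tilde y$-derivatives of \eqref{frozen} are $O(\delta^{1/2})$. Also $\nu^qdV_{\tilde y}=dV_y$. Thus the torsion density of $\Omega_\delta$ converges uniformly on $\{|y|\leq2L\}$. Its limit is the density of the diagonal matrix in \eqref{frozen}, computed with $y$ treated as a constant parameter.

For $|y|\leq L$, that matrix represents the product of a constant multiple of $\omega_F$ with a flat metric. Its density is $e^{-|y|^2}|T_F|^2dV_F\,dV_y$. For $L\leq|y|\leq2L$, the matrix is regular with a constant independent of $L$. By the last clause of Lemma \ref{regular} iii), its density is at most $Ce^{-|y|^2}$.

On $\{2L\leq|y|\leq|\log\delta|\}$, both $\Theta_\delta$ and $\delta\Omega_X$ are $C\langle y\rangle$-regular. The density there is at most $C\langle y\rangle^2(e^{-|y|^2}+\delta)$. On the rest of $X$, $\Theta_\delta$ is $O(\delta^k)$ in $C^1$ for all $k$, so this part contributes $O(\delta)$. Altogether,
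$$
\limsup_{\delta\to0}\cT(\Omega_\delta)\leq(2\pi)^q\,\cT(\Psi_0)+C\int_{|y|\geq L}\langle y\rangle^2e^{-|y|^2}dV_y ,
$$
with $C$ independent of $L$. Choose first $\omega_F$ with $\cS(\Psi_0)>0$ and $\cT(\Psi_0)/\cS(\Psi_0)$ small, then $L$ large, and then $\delta$ small.
\end{proof}

\subsection{Characterization of uniruledness}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly iv) implies iii). If $K_X$ is pseudoeffective, then $\cS(\Omega)\leq0$ for every balanced metric, so \eqref{total} shows that iii) implies i).

Conditions i) and ii) are bimeromorphically invariant. By Ou's theorem \cite[Theorem 1.1]{ou}, they are equivalent on compact K\"ahler manifolds. Hence i) implies ii).

Assume ii). We use the rational quotient of $X$ \cite{camp81,camp92}; see also \cite[IV.5]{kollar}. It restricts to a proper submersion on a dense Zariski open subset of $X$. Its general fiber $F$ has dimension $r\geq1$ and is bimeromorphic to a rationally connected projective manifold. Both $X$ and the fibers are of class $\mathcal C$. They therefore satisfy the $\partial\bar\partial$-lemma \cite{dgms} and are balanced \cite{ab}.

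If $r=1$, then $F=\PP^1$. If $r=2$, then $F$ is a rational surface, and by \cite{yau74} it has a K\"ahler metric with $\cS>0$. If $r\geq3$, then $F$ has a very free curve by \cite[IV.3]{kollar} and Remark \ref{vf}, so Theorem \ref{B} applies. In each case $F$ has property (P).

If $r=n$ we are done. Otherwise Proposition \ref{fibration} gives (P) for $X$.
\end{proof}

\begin{rmk}\label{nonC}
Without the class $\mathcal C$ hypothesis, iv) does not imply ii). The example is a torus bundle of the type considered in \cite{gp}.

Let $E$ be an elliptic curve. Let $\omega_1,\omega_2$ be the constant curvature metrics of area one on $\PP^1$ and $E$. Take a Hermitian line bundle $\mathcal L$ on $\PP^1\times E$ with Chern form $\omega_1-\omega_2$, and put $X=(\mathcal L\setminus0)/2^{\mathbb Z}$. With $\theta$ the connection $(1,0)$-form, set
$$
\omega=\omega_1+\omega_2+t\,i\theta\wedge\bar\theta .
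$$
This metric is balanced, because $(\omega_1+\omega_2)\wedge(\omega_1-\omega_2)=0$. It has $|T|^2=O(t)$ and $s=s(\omega_1)+O(t)$, so iv) holds.

However, $X$ contains no rational curve. Such a curve would lift to $\mathcal L\setminus0$ and would cover some $\PP^1\times\{e\}$. It would give a nowhere vanishing section of a line bundle of positive degree on $\PP^1$.
\end{rmk}

\section{Pointwise positive scalar curvature}

\subsection{Standard flips}

The neck used below is that of Gromov and Lawson \cite{gl}, in the invariant form due to B\'erard-Bergery \cite{bb}. The additional observation is that for a standard flip every stage of the surgery is Hermitian.

The total spaces
$$
N=\OO_{\PP^a}(-1)^{\oplus(b+1)},\qquad N'=\OO_{\PP^b}(-1)^{\oplus(a+1)}
$$
have the same complement of the zero section. It is the $\CC^*$-bundle $P$ of $\OO(-1,-1)$ over $\PP^a\times\PP^b$. Let $|w|=e^t$ be the standard norm and $\eta$ the connection form of the unit circle bundle. Let $g_a,g_b$ be the Fubini--Study metrics of holomorphic sectional curvature $4$.

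For any positive functions $\ell,A,B$ of $t$, the metric
\begin{equation}\label{ansatz}
\ell^2(dt^2+\eta^2)+A^2g_a+B^2g_b=dx^2+\ell^2\eta^2+A^2g_a+B^2g_b,\qquad dx=\ell\,dt,
\end{equation}
is Hermitian on $P$. By O'Neill's formula, its level sets have scalar curvature
\begin{equation}\label{level}
\frac{4a(a+1)}{A^2}+\frac{4b(b+1)}{B^2}-\ell^2\Big(\frac{2a}{A^4}+\frac{2b}{B^4}\Big).
\end{equation}
This is positive whenever $\ell\leq\min(A,B)$.

If $A=1$ and $\ell=B=f(x)$, put $d=2b+1\geq3$. The scalar curvature of \eqref{ansatz} is then
\begin{equation}\label{warp}
4a(a+1)-2af^2+d\Big((d-1)\frac{1-f'^2}{f^2}-\frac{2f''}f\Big).
\end{equation}
The choice $f=x=|w|$ gives the smooth connection metric $g_0=g_a+|Dw|^2$ on $N$. It satisfies $s(g_0)\geq6$ for $|w|\leq1$.

\begin{lemma}\label{neck}
For every $0<\rho<1$ there is a Hermitian metric of positive scalar curvature on $\{|w|<1\}\subset N'$ that equals $g_0$ for $|w|\geq\rho$.
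\end{lemma}

\begin{proof}
We define $\ell,A,B$ as functions of $x$, moving inward.

First take $A=1$ and $\ell=B=f$, where $f$ is increasing and
$$
f'^2=1-\mu(f)f^{1-d},\qquad \mu(f)=\mu_0\,\zeta(2f/\rho).
$$
For $f\geq\rho$ this is $g_0$. The last term in \eqref{warp} equals $d\mu'(f)f^{-d}$, which is at least $-1$ when $\mu_0>0$ is small. So the scalar curvature is positive. The function $f$ reaches the value $f_0=\mu_0^{1/(d-1)}<\rho/2$ at a finite $x$, with $f'=0$ there.

Continue with a cylinder on which $\ell=f_0$. Let $(A,B)$ move along the segment from $(1,f_0)$ to $(f_0,1)$, and keep it constant near both ends. Along this segment \eqref{level} is positive. If the motion is slow enough, the scalar curvature of \eqref{ansatz} is positive too.

Finish with $B=1$ and $\ell=A=f_0\sin(\tau/f_0)$, where the arclength $\tau$ decreases from $\pi f_0/2$ to $0$. Here the scalar curvature is positive by \eqref{warp}, with $a$ and $b$ exchanged.

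At the two junctions the functions are $C^1$ and piecewise smooth, with positive scalar curvature on both sides. The scalar curvature is affine in their second derivatives. A local mollification therefore preserves positivity.

Define $t$ by $dt=dx/\ell$, normalized so that $e^t=f$ in the outer region. This presents the metric in the form \eqref{ansatz} on $\{|w|<1\}\subset P$. Near $\tau=0$ we have $|w|=c\tan(\tau/2f_0)$ for some $c>0$. There the metric equals
$$
g_b+\frac{4c^2f_0^2}{(c^2+|w|^2)^2}\,|Dw|^2 ,
$$
where $D$ is now the connection of $N'$. This extends smoothly across the zero section of $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By symmetry we may assume that $X$ has a Hermitian metric $g$ with $s(g)>0$. Identify a neighborhood of the flipped locus with $\{|w|<r_0\}\subset N$, where $r_0\leq1$.

For small $\eps>0$, let $r_2=\eps^{1/2}$ and $r_1=r_2e^{-1/\eps}$. Put
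$$
\chi=\zeta\big(2+\eps\log(|w|/r_2)\big),\qquad g_\eps=\chi g_0+(1-\chi)g .
$$
The metrics $g_\eps$ are Hermitian and uniformly equivalent to $g$. They equal $g_0$ for $|w|\leq r_1$ and $g$ for $|w|\geq r_2$. On $Y=\{r_1\leq|w|\leq r_2\}$ we have $|\nabla^k\chi|\leq C\eps|w|^{-k}$ for $k=1,2$, and $1\leq\eps|w|^{-2}$. Hence
$$
s(g_\eps)\geq1-C\eps|w|^{-2}\qquad\text{on }Y .
$$
Apply Lemma \ref{neck} with $\rho=r_1/2$. We obtain a Hermitian metric $g'$ on $X'$ that equals $g_\eps$ on $X_1=X\setminus\{|w|<r_1\}$. Its scalar curvature is positive outside $Y$. On $X_1\setminus Y$ it is at least $c>0$, with $c$ independent of $\eps$.

For $v$ vanishing at large $r$, integration by parts gives the Hardy inequality
$$
\int_{r_1}^\infty v^2r^{d-2}dr\leq\frac4{(d-1)^2}\int_{r_1}^\infty v'^2r^d\,dr .
$$
No condition at $r_1$ is needed, since the boundary term has the favorable sign. Apply it along the rays in the fibers of $N$ to $u$ times a fixed cutoff function. This gives
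$$
\int_Y\frac{u^2}{|w|^2}\,dV\leq C\int_{X_1}\big(|\nabla u|^2+u^2\big)dV ,
$$
with $C$ independent of $\eps$. For small $\eps$ and every smooth $u\neq0$ on $X'$, it follows that
$$
\int_{X'}\Big(\frac{4(2n-1)}{2n-2}|\nabla u|^2+s(g')u^2\Big)dV>0 .
$$
The conformal Laplacian of $g'$ thus has a positive first eigenvalue. If $u>0$ is a first eigenfunction, then $u^{2/(n-1)}g'$ is Hermitian and has positive scalar curvature.
\end{proof}

\subsection{Fano fibrations}

The next lemma was proved for submersions by Miao and Yang \cite[Proposition 1.4]{my}. We need to allow singular fibers. The proof combines standard estimates for collapsing Monge--Amp\`ere equations, as in \cite{tos10}.

\begin{lemma}\label{fano}
If $f:W\to B$ is as in Theorem \ref{D}, then $W$ has a K\"ahler metric of positive scalar curvature.
\end{lemma}

\begin{proof}
Let $n=\dim W$. By relative ampleness, there are a K\"ahler form $\omega_B$ and a smooth volume form $\mu$ on $W$ such that
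$$
\omega_W=\operatorname{Ric}(\mu)+\chi,\qquad \chi=f^*\omega_B,
$$
is K\"ahler. For $0<t\leq1$, Yau's theorem \cite{yau78} provides K\"ahler forms
$$
\omega_t=\chi+t\omega_W+\ddb\varphi_t,\qquad \omega_t^n=c_t\mu,\qquad\sup\varphi_t=0 .
$$
Since $\chi^n=0$, the constants $c_t$ tend to $0$. The potentials $\varphi_t$ are bounded uniformly in $t$, by \cite{dp,egz}.

We have $\operatorname{Ric}(\omega_t)=\omega_W-\chi\geq-\chi$. Put $v=\tr_{\omega_t}\chi$. The Chern--Lu inequality gives $\Delta\log v\geq-Cv$ where $v>0$, while $\Delta\varphi_t\leq n-v$. The maximum principle for $\log v-(C+1)\varphi_t$ then bounds $v$ uniformly. By the inequality of arithmetic and geometric means,
$$
s_C(\omega_t)=\tr_{\omega_t}\omega_W-v\geq n\Big(\frac{\omega_W^n}{c_t\mu}\Big)^{1/n}-C .
$$
The right side is positive for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{fano}, $W$ has a K\"ahler metric of positive scalar curvature. Blow-ups with smooth centers preserve the existence of such a metric, by \cite[Theorem 1.2]{sw2}; see also \cite{my}. Theorem \ref{C} now proves the first assertion.

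The examples in \cite{sw1} are products of a threefold $Z$ with flat tori, so it suffices to treat $Z$. We recall its definition. Let $M$ be the smooth toric threefold with rays
$$
\begin{aligned}
v_0&=(1,0,0),&v_1&=(1,-1,0),&v_2&=(0,1,0),\\
v_3&=(0,0,1),&v_4&=(2,-1,-1),&v_5&=(-1,0,0),
\end{aligned}
$$
and maximal cones $235$, $245$, $135$, $145$, $023$, $024$, $034$, $134$. Let $D_i$ be the divisor of $v_i$. Then $Z\to M$ is a smooth $(\mathbb Z/3)^3$-cover. It is branched with index $3$ along four divisors $\Delta_i\in|D_5|$, which have simple normal crossings and are disjoint from $D_0$.

The relation $v_3+v_4=v_0+v_1$ shows that the curve $\Gamma=D_3\cap D_4$ has the toric neighborhood $\OO(-1)^{\oplus2}$. This curve meets $D_0$, so it lies in no $\Delta_i$. Since $D_5\cdot\Gamma=0$, it is disjoint from all of them.

Flopping $\Gamma$ replaces the cones $034$, $134$ by $013$, $014$. As $v_0=v_1+v_2$, the result is the blow-up along $\Gamma'=D_1\cap D_2$ of the toric threefold $M'$ with maximal cones
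$$
235,\quad245,\quad135,\quad145,\quad123,\quad124 .
$$
Because $v_1+v_2+v_5=0$, the last coordinate makes $M'$ a $\PP^2$-bundle over $\PP^1$. The divisor $D_5$ cuts out a line in each fiber.

The fans show that $M\setminus(D_0\cup\Gamma)=M'\setminus\Gamma'$, and the $\Delta_i$ lie in this open set. The normalization $\pi:W\to M'$ of $M'$ in the function field of $Z$ thus agrees with $Z$ over $M'\setminus\Gamma'$, and it is \'etale near $\Gamma'$. So $W$ is a smooth projective threefold. The threefold $Z$ is obtained from it by blowing up the $27$ components of $\pi^{-1}(\Gamma')$ and then performing $27$ disjoint standard flops.

Finally, $K_W\sim_{\mathbb Q}\pi^*(K_{M'}+\frac83D_5)$. The divisor in parentheses has degree $-3+\frac83<0$ on the fibers $\PP^2$, and $\pi$ is finite. Hence $-K_W$ is ample over $\PP^1$, and the first assertion applies to $Z$.
\end{proof}

\end{document}
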